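\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\DS}{\mathrm{DSPACE}}
\newcommand{\NS}{\mathrm{NSPACE}}
\newcommand{\coNS}{\mathrm{coNSPACE}}
\newcommand{\PS}{\Pi_1\mathrm{SPACE}}
\newcommand{\wDS}{\textup{weak-DSPACE}}
\newcommand{\wNS}{\textup{weak-NSPACE}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Diag}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pad}{\square}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\code}{code}

\begin{document}

\title{Determinization and Complementation Fail\\ for Constructible Sublogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\small\noindent
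\textbf{Abstract.}
The theorems of Savitch and of Immerman and Szelepcs\'enyi assume a space bound of at least $\log n$. Whether they need this assumption is an old question. We answer it for all fully space constructible bounds $s(n)$, on ordinary two-way Turing machines: each of the two theorems holds if and only if $s$ takes only finitely many values infinitely often. In particular, for every unbounded fully constructible $s(n)=o(\log n)$, we have $\DS(s)\neq\NS(s)$, and $\NS(s)$ is not closed under complement. Both gaps are exponential, which is optimal. The proofs build on the recent exponential lower bound for complementing two-way finite automata.

These space bounds are never monotone, so we also study monotone ones. For weakly space bounded machines, Savitch's theorem fails at a nondecreasing bound. For machines with $o(n)$ input head reversals, nondeterministic space $\log\log n$ cannot be simulated in deterministic space $o(\log n)$. The question whether $\DS(\log\log n)=\NS(\log\log n)$, with no limit on reversals, remains open.

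\medskip\noindent
\textbf{Keywords:} sublogarithmic space, nondeterminism, space constructibility, two-way automata
\end{quotation}

\section{Introduction}\label{s:intro}

Two theorems summarize most of what is known about nondeterministic space. For $s(n)\geq\log n$, the class $\NS(s)$ is contained in $\DS(s^2)$~\cite{Sav70} and is closed under complement~\cite{Imm88,Sze88}. Both proofs write input head positions on the worktape, so neither applies below $\log n$. Yet nonregular languages appear already in space $\log\log n$~\cite{SHL65}. It has long been asked whether the two theorems extend to sublogarithmic bounds, and whether nondeterminism adds any power there (see~\cite{RCH91,Sze94}). Indeed, we know of no earlier example of a bound $s$, of any size, that separates $\DS(s)$ from $\NS(s)$ on standard two-way machines.

Ranjan, Chang, and Hartmanis~\cite{RCH91} obtained such a separation, and refuted both theorems between $\log\log n$ and $\log n$, for a \emph{modified} Turing machine. For the standard machine, the sublogarithmic alternation hierarchy is infinite~\cite{BGR93,Gef94,LR96}. However, those results separate existential from universal classes only from the second level on.

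The usual regularity assumption on a space bound is that it be \emph{fully space constructible}. Unbounded constructible functions do exist below $\log n$, the standard example being the logarithm of the least nondivisor of $n$~\cite{AM75,FL75}. They cannot be monotone, and Geffert~\cite{Gef91} showed that this remains true if the constructor is nondeterministic.

The subject is also tied to the size of two-way finite automata. Kapoutsis~\cite{Kap14} related space $\log\log n$, with advice, to the determinization problem of Sakoda and Sipser~\cite{SS78} on inputs of exponential length. Recently, two preprints of OpenAI~\cite{OAI26a,OAI26b} proved exponential state lower bounds for complementing and for determinizing two-way automata. These bounds concern inputs of unrestricted length. A Turing machine, in contrast, may normally use more memory as its input grows.

\medskip
Our starting point is that a constructible bound below $\log n$ does not allow this growth: such a bound keeps the same value along an entire arithmetic progression of input lengths. By placing all the witness words on one progression, we carry the automata bound over to Turing machines. We prove the following.
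\begin{itemize}
\item For every unbounded fully constructible $s(n)=o(\log n)$, we have $\DS(s)\neq\NS(s)$ and $\NS(s)\neq\coNS(s)$. Moreover:
  \begin{itemize}
  \item For no constant $d$ does space $2^{ds}$ suffice for determinization or for complementation. This is optimal.
  \item The existential and the universal class on the \emph{first} level of the alternation hierarchy are incomparable.
  \item The separations persist if any term $o(\log\log n)$ is added to $s$.
  \end{itemize}
\item For an arbitrary fully constructible $s$, each of the two classical theorems holds exactly when $s$ takes only finitely many values infinitely often. For the bounds with this property, $\DS(s)\neq\NS(s)$ would imply $\mathrm{L}\neq\mathrm{NL}$. For all the others, we prove $\DS(s)\neq\NS(s)$.
\item For weakly space bounded machines, Savitch's theorem fails at a \emph{nondecreasing} bound.
\item A sweeping nondeterministic machine with space $O(\log\log n)$ accepts a language that no deterministic machine accepts with space $o(\log n)$ and $o(n)$ input head reversals.
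\end{itemize}

The first three results depend on the algebraic theorem of~\cite{OAI26a}, which we quote without proof. The remaining steps are elementary: we control the lengths of the witnesses, and we account for infinite computations. The last result is independent of~\cite{OAI26a}, and adapts the generic words of Sipser~\cite{Sip80} and Kapoutsis~\cite{Kap13}. We stress that none of these results decides whether $\DS(\log\log n)=\NS(\log\log n)$, since $\log\log n$ is not fully constructible.

\medskip
Section~\ref{s:prel} fixes the definitions and states the results we borrow. Section~\ref{s:tool} presents the witness words and a replacement lemma. We apply this lemma to constructible bounds in Section~\ref{s:constr}, and derive the classification in Section~\ref{s:range}. Sections~\ref{s:weak} and~\ref{s:rev} deal with monotone bounds, for weakly bounded machines and for machines with few reversals. Section~\ref{s:concl} describes the case left open.

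\section{Preliminaries}\label{s:prel}

We write $[h]=\{1,\ldots,h\}$. Logarithms are binary, with $\log n$ read as $1$ for $n<2$. All space bounds are at least $1$.

A Turing machine has a read-only input between two endmarkers, a two-way input head, and one initially blank worktape. It starts on the left endmarker. We assume that it can halt only there, which costs no space and at most one more reversal of the input head.

A machine is \emph{(strongly) $s(n)$ space bounded} if every computation path on every input of length $n$ uses at most $s(n)$ worktape cells. The classes $\DS(s)$ and $\NS(s)$ consist of the languages accepted by $O(s(n))$ space bounded deterministic and nondeterministic machines. The complements of the latter languages form $\coNS(s)$. A \emph{universal} machine accepts when all its paths are finite and accepting, and $\PS(s)$ is the corresponding class. Clearly, $\DS(s)\subseteq\NS(s)\cap\PS(s)$. A universal machine may reject by an infinite path. Hence, below $\log n$, lower bounds for $\PS$ do not follow automatically from those for $\coNS$.

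A function $s$ is \emph{fully space constructible}, or just \emph{constructible}, if some deterministic machine halts on each input $1^n$ after using exactly $s(n)$ cells. We call $k$ a \emph{recurring value} of $s$ if $s(n)=k$ for infinitely many $n$.

For $n\geq1$, let $F(n)$ be the least positive integer that does not divide $n$. Chebyshev's estimate
\begin{equation}\label{e:cheb}
 \log\lcm(1,\ldots,f)=\Theta(f)
\end{equation}
gives $F(n)=O(\log n)$. A machine finds $F(n)$ by counting the input length modulo $2,3,\ldots$ in turn. Thus the length of $F(n)$ in binary is an unbounded constructible function in $O(\log\log n)$.

\medskip
A \emph{two-way automaton} is a machine without a worktape. For a Turing machine $M$ and an integer $K\geq1$, the automaton $M[K]$ simulates $M$ and keeps the first $K$ worktape cells in its finite control. If $M$ tries to leave these cells, $M[K]$ returns to the left endmarker and rejects. It has $2^{O(K)}$ states, with a constant depending only on $M$, and it is deterministic if $M$ is.

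Let $\A$ be a two-way automaton with $m$ states, and let $u$ be a nonempty word. The \emph{diagram} $\tau(u)$ consists of four binary relations on the states, one for each choice of an entry side and an exit side of $u$. A pair $(p,p')$ belongs to such a relation if $\A$, started in state $p$ on the outermost symbol of $u$ at the entry side, has a path that first leaves $u$ through the exit side, in state $p'$.

Two quadruples of relations are multiplied by placing them side by side, identifying the exits of each with the entries of the other along the common side, and recording all finite paths between the outer sides. This makes the $2^{4m^2}$ quadruples into a monoid $\Diag_m$, the monoid of partitioned binary relations~\cite{MM13}. Sending the empty word to the identity makes $\tau$ a homomorphism. We write $a\sqsubseteq b$ if each of the four relations of $a$ is contained in the corresponding relation of $b$.

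\begin{lemma}\label{l:subst}
Let $u,v$ be nonempty words with $\tau(u)\sqsubseteq\tau(v)$. Suppose that, on input $\alpha u\beta$, a nonempty path of $\A$ connects two configurations whose head positions lie outside the displayed $u$. Then a nonempty path connects the corresponding configurations on $\alpha v\beta$.
\end{lemma}
\begin{proof}
Replace each visit of the path to $u$ by a visit to $v$ with the same sides and states of entry and exit.
\end{proof}

We also need the classical pumping argument of~\cite{SHL65}, in the following form.

\begin{lemma}\label{l:pump}
Let $\A$ be deterministic with at most $q$ states, let $w$ be nonempty, and let $r>q$. Then $\tau(w^r)=\tau(w^{r+q!})$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider a computation entering $w^r$ from the left. If it does not leave through the right side, it is unchanged on $w^{r+q!}$.

Otherwise, let $t_i$ be the last time before this exit at which it enters the $i$th copy of $w$ from the left. From time $t_i$ until the exit, it never moves to the left of that copy. There are $i<j\leq q+1$ with equal states at times $t_i$ and $t_j$. Put $\lambda=j-i$. On the infinite word $www\cdots$, the computation from time $t_i$ on therefore repeats itself every $t_j-t_i$ steps, shifted by $\lambda$ copies. Up to time $t_j$ it stays within the first $r$ copies. Hence its first entries into the copies $r+1$, $r+1+\lambda$, $r+1+2\lambda,\ldots$ all occur in the same state. Since $\lambda$ divides $q!$, the claim follows.
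\end{proof}

Finally, let $\Rel_h$ be the monoid of all binary relations on $[h]$, composed from left to right. The next statement is the ``order-reversing image bound'' of~\cite{OAI26a}.

\begin{theorem}[\cite{OAI26a}]\label{t:oai}
Let $m\geq1$ and $h\geq2$. Let $S$ be a submonoid of $\Diag_m$, and let $\phi:S\to\Rel_h$ be a surjective multiplicative map such that $a\sqsubseteq b$ implies $\phi(b)\subseteq\phi(a)$ for all $a,b\in S$. Then $2m\geq2^{\lfloor(h-2)/127\rfloor}$.
\end{theorem}

\section{Live words and the replacement lemma}\label{s:tool}

In this section we encode the liveness problem of~\cite{SS78} over the fixed alphabet $\Gamma=\{0,1,\#,\&,\pad\}$. We then show how to fool a small automaton by words whose lengths are bounded and lie in a prescribed arithmetic progression.

A \emph{block} is a word $0^{i_1}1^{j_1}\cdots0^{i_\ell}1^{j_\ell}\#$, with $\ell\geq0$ and positive exponents. It \emph{lists} the pairs $(i_1,j_1),\ldots,(i_\ell,j_\ell)$. A \emph{section} is a nonempty sequence of blocks. A section $\beta_1\cdots\beta_\ell$ is \emph{$h$-live} if there are $v_0,\ldots,v_\ell\in[h]$, with $v_0=v_\ell=1$, such that each $\beta_i$ lists $(v_{i-1},v_i)$. A word over $\Gamma$ is \emph{$h$-live} if, after all padding symbols $\pad$ are erased, it consists of sections separated by $\&$, at least one of which is $h$-live.

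\begin{lemma}\label{l:upper}
Given $k$ marked worktape cells, a nondeterministic machine can test whether its input is $2^k$-live. It uses $O(k)$ cells and halts on every path.
\end{lemma}
\begin{proof}
In one pass, the machine checks the format in its finite control and guesses a section. Inside that section it keeps the current number $v_{i-1}$ in binary. It guesses a pair in the next block, compares the first component with $v_{i-1}$, and stores the second one as $v_i$. It rejects as soon as a counter exceeds $2^k$, and at the end of the section it checks that the stored number is $1$.
\end{proof}

Now regard $\Rel_h$ as an alphabet. For a word $x\in\Rel_h^*$, let $\rho(x)\in\Rel_h$ be the product of its letters. For the rest of this section we assume that $m\geq1$, $h\geq2$, and
\begin{equation}\label{e:small}
 2m<2^{\lfloor(h-2)/127\rfloor}.
\end{equation}

\begin{lemma}\label{l:pair}
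For every monoid homomorphism $\psi:\Rel_h^*\to\Diag_m$ there are nonempty words $x,y$, of length at most $2^{4m^2+h^2}+1$, such that
\[
 \psi(x)\sqsubseteq\psi(y),\qquad \rho(x)=\emptyset,\qquad \rho(y)=\{(1,1)\}.
\]
\end{lemma}
\begin{proof}
Suppose that $\psi(u)\sqsubseteq\psi(v)$ always implies $\rho(v)\subseteq\rho(u)$. Then $\phi(\psi(u))=\rho(u)$ is a well defined map on the image of $\psi$. It satisfies the hypotheses of Theorem~\ref{t:oai}, contrary to~\eqref{e:small}.

Thus there are words $u,v$ with $\psi(u)\sqsubseteq\psi(v)$, and a pair $(i,j)\in\rho(v)\setminus\rho(u)$. Replace each of $u,v$ by a shortest word with the same values of $\psi$ and $\rho$. The prefixes of such a word have distinct images in $\Diag_m\times\Rel_h$, so its length is less than $2^{4m^2+h^2}$. To obtain $x$ and $y$, put the letter $\{(1,i)\}$ before, and the letter $\{(j,1)\}$ after, each of $u$ and $v$. Multiplication in $\Diag_m$ preserves $\sqsubseteq$, so all three conditions hold.
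\end{proof}

A diagram records only the paths that leave a word. Replacing $x$ by $y$ may therefore destroy an infinite loop. To get around this, we write $x$ twice and choose which copy to replace.

\begin{lemma}[Replacement]\label{l:replace}
Let $\A$ be a two-way automaton over $\Gamma$ with $m$ states, let $h$ satisfy~\eqref{e:small}, and let $N,\pi\geq1$. There are words $z_0,z_1,z_2$ with the following properties.
\begin{enumerate}
\item Each of them begins with $\pad^N0$. Its length has the form $N+1+j\pi$, for some $j\geq0$, and is at most $N+\pi\cdot2^{5(m^2+h^2)}$.
\item The word $z_0$ is not $h'$-live for any $h'$, whereas $z_1$ and $z_2$ are $h$-live.
\item If $\A$ can halt in a state $p$ on $z_0$, then it can halt in $p$ on $z_1$.
\item If $\A$ has an infinite path on $z_0$, then it has one on $z_1$ or on $z_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $R\in\Rel_h$, take a block listing each pair of $R$ once and no other pair. Its length is at most $2h^3+1$. Append symbols $\pad$ to get a word $\code(R)$ of length exactly $3h^3\pi$, and extend $\code$ to $\Rel_h^*$ by concatenation. Apply Lemma~\ref{l:pair} to $\psi=\tau\circ\code$, and write $X=\code(x)$ and $Y=\code(y)$. Then $\tau(X)\sqsubseteq\tau(Y)$. Define
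\[
 z_0=\pad^N X\,\&\,X,\qquad z_1=\pad^N Y\,\&\,X,\qquad z_2=\pad^N X\,\&\,Y.
\]
Both $X$ and $Y$ begin with $0$, because the first letter of $x$ and $y$ constructed above is a nonempty relation. The rest of~(i) follows from
\[
 1+6h^3\pi\,(2^{4m^2+h^2}+1)\leq 13h^3\pi\,2^{4m^2+h^2}\leq\pi\,2^{5(m^2+h^2)}.
\]
Property~(ii) follows from the values of $\rho(x)$ and $\rho(y)$. For~(iii), recall that $\A$ starts and halts on the left endmarker, and apply Lemma~\ref{l:subst}.

For~(iv), observe that an infinite path on $z_0$ repeats some configuration $\gamma$. So $\gamma$ is reachable from the initial configuration, and it is reachable from itself by a nonempty path. The head position of $\gamma$ lies outside at least one of the two copies of $X$. Replace that copy by $Y$. By Lemma~\ref{l:subst}, both paths have counterparts on the new word, which is $z_1$ or $z_2$. Together they give an infinite path.
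\end{proof}

\section{Constructible space bounds}\label{s:constr}

We first show that a constructible bound supplies the progressions needed in Lemma~\ref{l:replace}.

\begin{lemma}\label{l:period}
For every constructible $s$ there is an integer $C\geq2$ with the following property. If $k\geq1$, $q=C^k$, and $n>q$, then $s(n)=k$ if and only if $s(n+q!)=k$.
\end{lemma}
\begin{proof}
Simulate the constructor within $k$ cells, and accept if it halts after having visited the $k$th cell. This gives a deterministic two-way automaton for $\{1^n:s(n)=k\}$. It has at most $C^k$ states, for a suitable $C$ independent of $k$. Now apply Lemmas~\ref{l:pump} and~\ref{l:subst}.
\end{proof}

For a constructible $s$ and an integer $d\geq1$, our witness language is
\[
 L_{s,d}=\{z\in\Gamma^*: z\text{ is $2^{(d+1)s(|z|)}$-live}\}.
\]

\begin{theorem}\label{t:main}
Let $s$ be constructible with infinitely many recurring values, and let $d\geq1$. Then $L_{s,d}$ belongs to $\NS(s)$, and its complement belongs to $\PS(s)$. On the other hand, $L_{s,d}$ belongs to none of $\DS(t)$, $\coNS(t)$, and $\PS(t)$ in either of the following cases:
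\begin{itemize}
\item[\rm(a)] $t(n)=2^{ds(n)}$;
\item[\rm(b)] $t(n)=s(n)+g(n)$, where $0\leq g(n)=o(\log\log n)$.
\end{itemize}
\end{theorem}
\begin{proof}
A machine can construct $s(n)$, treating all input symbols alike, then mark $(d+1)s(n)$ cells and run the test of Lemma~\ref{l:upper}. All its paths halt. Hence, exchanging acceptance and rejection gives a universal machine for the complement. This proves the upper bounds.

For the lower bounds, recall that $\DS(t)\subseteq\PS(t)$. So suppose that $M$ is either a nondeterministic machine for the complement of $L_{s,d}$ or a universal machine for $L_{s,d}$, and that it is $c\cdot t(n)$ space bounded for an integer $c$. Let $k$ be a sufficiently large recurring value of $s$. Put
\[
 h=2^{(d+1)k},\qquad
 K=\begin{cases}c\,2^{dk}&\text{in case (a),}\\ 2ck&\text{in case (b).}\end{cases}
\]
The automaton $M[K]$ has $m=2^{O(K)}$ states. Since $K=o(h)$ as $k$ grows, inequality~\eqref{e:small} holds.

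Let $q=C^k$, as in Lemma~\ref{l:period}. Since $k$ recurs, there is an $n_0$ with $q<n_0\leq q+q!$ such that $s(n_0+j\cdot q!)=k$ for all $j\geq0$. Apply Lemma~\ref{l:replace} to $M[K]$, with $N=n_0-1$ and $\pi=q!$. The resulting words satisfy $s(|z_i|)=k$. Consequently,
\[
 z_0\notin L_{s,d},\qquad z_1,z_2\in L_{s,d}.
\]

We claim that $M$ uses at most $K$ cells on these three words. In case~(a), this is immediate. In case~(b), the numbers $m$, $h$, and $q$ are all $2^{O(k)}$. Thus the three lengths are at most
\[
 q+q!+q!\cdot2^{5(m^2+h^2)}=2^{2^{O(k)}},
\]
with a constant independent of $k$. For these lengths $n$ we have $g(n)=o(k)$, and so $c\cdot t(n)\leq2ck$ when $k$ is large. This proves the claim. Hence $M$ and $M[K]$ have the same computations on $z_0,z_1,z_2$.

If $M$ is a nondeterministic machine for the complement, it accepts $z_0$. By Lemma~\ref{l:replace}(iii), it also accepts $z_1$, a contradiction. If $M$ is a universal machine for $L_{s,d}$, it has a rejecting or an infinite path on $z_0$. By parts~(iii) and~(iv) of the same lemma, it has such a path on $z_1$ or on $z_2$. This is again a contradiction.
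\end{proof}

\begin{corollary}\label{c:sublog}
Let $s(n)=o(\log n)$ be unbounded and constructible. Then
\[
 \DS(s)\subsetneq\NS(s),\qquad \NS(s)\neq\coNS(s),
\]
and the classes $\NS(s)$ and $\PS(s)$ are incomparable. Moreover, for every constant $d$, the class $\NS(s)$ is contained neither in $\DS(2^{ds})$ nor in $\coNS(2^{ds})$.
\end{corollary}
\begin{proof}
For all large $n$ we have $n>C^{s(n)}$, so $s(n)$ is a recurring value by Lemma~\ref{l:period}. Since $s$ is unbounded, Theorem~\ref{t:main} applies. The language $L_{s,1}$ and its complement witness the incomparability.
\end{proof}

The exponential gap cannot be increased. If $M$ is nondeterministic and $c\cdot s(n)$ space bounded, a deterministic machine can construct $s(n)$ and then read the input from left to right, maintaining the diagram of the current prefix for $M[c\cdot s(n)]$, as in Shepherdson's construction~\cite{She59}. This takes $2^{O(s(n))}$ cells. Therefore $\NS(s)\subseteq\bigcup_d\DS(2^{ds})$.

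Case~(b) of Theorem~\ref{t:main} shows that a separating bound may tend to infinity, and may stay very close to $\log\log n$.

\begin{corollary}\label{c:near}
For every $g(n)=o(\log\log n)$ there is a bound $t$, with $g(n)\leq t(n)=O(\log\log n)$, such that $\DS(t)\neq\NS(t)$ and $\NS(t)\neq\coNS(t)$.
\end{corollary}
\begin{proof}
We may assume $g\geq0$. Take $t=s+g$, where $s(n)$ is the binary length of $F(n)$.
\end{proof}

\section{The exact range of the two theorems}\label{s:range}

The hypothesis of Theorem~\ref{t:main} is also necessary. This yields a classification of all constructible bounds, including those that oscillate around $\log n$.

\begin{theorem}\label{t:class}
For a fully space constructible $s$, the following statements are equivalent.
\begin{enumerate}
\item The function $s$ has only finitely many recurring values.
\item There is a constant $c$ such that, for each $n$, either $s(n)\leq c$ or $\log n\leq c\cdot s(n)$.
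\item $\NS(s)=\coNS(s)$.
\item $\NS(s)=\PS(s)$.
\item $\NS(s)\subseteq\DS(s^2)$.
\end{enumerate}
If they are false, then $\DS(s)\neq\NS(s)$. If they are true, then $\DS(s)\neq\NS(s)$ implies $\mathrm{L}\neq\mathrm{NL}$.
\end{theorem}
\begin{proof}
Suppose that~(i) is false. Both $s$ and $s^2$ are $O(2^s)$. Thus Theorem~\ref{t:main}, with $d=1$, refutes~(iii), (iv), and~(v), and separates $\DS(s)$ from $\NS(s)$.

Suppose that~(i) is true. By Lemma~\ref{l:period}, if $s(n)$ is not a recurring value, then $n\leq C^{s(n)}$. This gives~(ii).

Finally, assume~(ii). To simulate an $O(s(n))$ space bounded machine $M$, first construct $s(n)$. If $s(n)\leq c$, then $M$ behaves as $M[K]$ for a fixed $K$. This automaton accepts a regular language, under either nondeterministic or universal acceptance, so the answer needs no further space. Otherwise, $\log n=O(s(n))$. Then $M$ has $2^{O(s(n))}$ configurations, input head position included, and each of them fits in $O(s(n))$ cells. Inductive counting~\cite{Imm88,Sze88} gives~(iii). A step counter removes infinite paths, so $\PS(s)=\coNS(s)$, and~(iv) follows. Savitch's algorithm~\cite{Sav70} gives~(v). If $\mathrm{L}=\mathrm{NL}$, a logarithmic space algorithm for reachability, run on the configuration graph, gives $\DS(s)=\NS(s)$.
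\end{proof}

\section{The weakly bounded case}\label{s:weak}

A machine is \emph{weakly $s(n)$ space bounded} if every accepted input of length $n$ has an accepting path that uses at most $s(n)$ cells. Let $\wDS(s)$ and $\wNS(s)$ be the corresponding classes, again up to constant factors. A weakly bounded machine may guess an amount of space and justify it afterwards. This lets us replace arithmetic progressions by long intervals, and so obtain a monotone bound.

Let $E=\{2^{3^i}:i\geq0\}$. The successor of $k$ in $E$ is $k^3$. Put $\Lambda_k=\lcm(1,\ldots,2^k)$ and
\[
 \sigma(n)=\max\bigl(\{1\}\cup\{k\in E:\Lambda_k\leq n\}\bigr).
\]
The function $\sigma$ is nondecreasing. By~\eqref{e:cheb}, it is $\Omega((\log\log n)^{1/3})$ and $O(\log\log n)$.

\begin{theorem}\label{t:weak}
$\wNS(\sigma)\not\subseteq\wDS(\sigma^2)$.
\end{theorem}
\begin{proof}
Let $L$ consist of the words $z\in\Gamma^*$ that begin with exactly $N\geq1$ symbols $\pad$ and for which there is a $k\in E$ such that $\Lambda_k$ divides $N$ and $z$ is $2^k$-live.

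A nondeterministic machine guesses $k$ and checks that $k\in E$. It verifies that every $p\leq2^k$ divides $N$, and then runs the test of Lemma~\ref{l:upper}. This takes $O(k)$ cells. On an accepting path we have $\Lambda_k\leq N\leq n$, and hence $k\leq\sigma(n)$. So $L\in\wNS(\sigma)$.

Suppose that a deterministic machine $M$ accepts $L$ and uses at most $c\,\sigma(n)^2$ cells on accepted inputs, for an integer $c$. Take a large $k\in E$, and put $h=2^k$ and $K=ck^2$. The automaton $M[K]$ has $m=2^{O(k^2)}$ states, so~\eqref{e:small} holds. Apply Lemma~\ref{l:replace} with $N=\Lambda_k$ and $\pi=1$. For large $k$, estimate~\eqref{e:cheb} gives
\[
 \Lambda_k\leq|z_i|\leq\Lambda_k+2^{5(m^2+h^2)}=2^{2^{O(k^2)}}<\Lambda_{k^3}.
\]
Thus $\sigma(|z_i|)=k$. Since $z_1,z_2\in L$, the automaton $M[K]$ accepts both words. Since $z_0\notin L$, its computation on $z_0$ is rejecting or infinite. By Lemma~\ref{l:replace}, it then has a rejecting or infinite computation on $z_1$ or on $z_2$. This is impossible, because $M[K]$ is deterministic.
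\end{proof}

\section{Machines with few reversals}\label{s:rev}

We return to strong bounds, and now treat the whole range from $\log\log n$ to $o(\log n)$, under a restriction on the input head. A \emph{reversal} is a move of this head in the direction opposite to its previous nonstationary move. A machine is \emph{sweeping} if it makes reversals only on the endmarkers.

For finite automata, exponential lower bounds under these restrictions are due to Sipser~\cite{Sip80} and Kapoutsis~\cite{Kap13}. We use their method of generic words. For a Turing machine, the generic word must in addition be short, so that it does not entitle the machine to much space. The word obtained from it by pumping may be arbitrarily long. Consider
\[
 L_F=\{a^N\#a^{i_1}\#\cdots a^{i_\ell}\#\;:\;N\geq1,\ \ell\geq0,\text{ and each $i_j$ has a nondivisor less than $F(N)$}\}.
\]

\begin{theorem}\label{t:rev}
The language $L_F$ is accepted by a sweeping nondeterministic machine with space $O(\log\log n)$ and $O(\log n)$ reversals. It is not accepted by any deterministic machine with space $o(\log n)$ and $o(n)$ reversals.
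\end{theorem}
\begin{proof}
The nondeterministic machine computes $F(N)$ in $O(F(N))$ sweeps. In one more sweep it guesses, for each $j$, a number $p<F(N)$, and checks that $p$ does not divide $i_j$.

Suppose that a deterministic machine $M$ accepts $L_F$ with space $o(\log n)$ and $o(n)$ reversals. Let $\Lambda=\lcm(1,\ldots,e)$ for a large $e$. All numbers less than $F(\Lambda)$ divide $\Lambda$, and they include $1,\ldots,e$. Hence $i$ has a nondivisor less than $F(\Lambda)$ if and only if $\Lambda$ does not divide $i$. Let
\[
 G=\{a^i\#:0<i<2\Lambda,\ i\neq\Lambda\},\qquad b=a^\Lambda\#.
\]
We call the elements of $G$ \emph{good pieces}. For $v\in(G\cup\{b\})^*$, the word $bv$ belongs to $L_F$ if and only if $v\in G^*$.

Let $K$ be the largest space used by $M$ on inputs of length at most $\Lambda^4$. Then $K=o(\log\Lambda)$, so $\A=M[K]$ has $q=\Lambda^{o(1)}$ states. Fix $e$ so large that $4(q+1)^3\leq\Lambda$.

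\medskip\noindent\emph{Crossing maps.}
For a nonempty word $u$, put $f_u(p)=p'$ if $\A$, started in state $p$ on the first symbol of $u$, leaves $u$ to the right in state $p'$ without any left move. Otherwise put $f_u(p)=\bot$, and let $f_u(\bot)=\bot$. Define $g_u$ symmetrically, for crossings from right to left. Then $f_{uv}=f_v\circ f_u$ and $g_{uv}=g_u\circ g_v$. For the empty word, both maps are the identity.

On any two given states, $b$ can be imitated by a good piece:
\begin{equation}\label{e:imitate}
 \text{for all $p,p'$ there is $\beta\in G$ with $f_\beta(p)=f_b(p)$ and $f_\beta(p')=f_b(p')$.}
\end{equation}
Indeed, the sequence of pairs $(f_a^i(p),f_a^i(p'))$ is periodic from index $(q+1)^2$ on, with some period $\lambda\leq(q+1)^2<\Lambda$. So we can take $\beta=a^{\Lambda+\lambda}\#$. The same argument, started from $(g_\#(p),g_\#(p'))$, proves~\eqref{e:imitate} for $g$.

\medskip\noindent\emph{A short generic word.}
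Let $I(u)$ be the image of $f_u$ without $\bot$. Call $u\in G^*$ \emph{right-generic} if, for every $v\in G^*$, the map $f_v$ is injective on $I(u)$ and does not take the value $\bot$ there. This property is preserved when good pieces are appended to $u$.

If $u$ is not right-generic, some $v\in G^*$ merges two states of $I(u)$ or sends one of them to $\bot$. Follow these one or two states piece by piece along $v$. In a shortest such $v$, their joint value never repeats, so $v$ has at most $(q+1)^2$ pieces. Moreover, $|I(uv)|<|I(u)|$. Starting with one good piece and repeating this step at most $q$ times, we get a right-generic $u$ with at most $1+q(q+1)^2$ pieces.

Symmetrically, by using $g$ and extending to the left, we get a \emph{left-generic} word $u'$ with the same bound. The word $w=uu'$ is generic in both senses, and
\[
 |w|\leq 2\Lambda\cdot2(q+1)^3\leq\Lambda^2.
\]

By~\eqref{e:imitate}, on any two states of $I(w)$ the map $f_{bw}$ agrees with $f_{\beta w}$ for some $\beta\in G$. Hence $f_{bw}$ is injective on $I(w)$ and avoids $\bot$ there. Since $f_{bw}=f_w\circ f_b$, these values lie in $I(w)$. So $f_{bw}$ permutes $I(w)$, and its $q!$-th power is the identity on $I(w)$. In the same way, $g_{wb}$ permutes the image of $g_w$ without $\bot$. Therefore the word
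\[
 w'=w(bw)^{q!}=(wb)^{q!}w
\]
satisfies $f_{w'}=f_w$ and $g_{w'}=g_w$.

\medskip\noindent\emph{The contradiction.}
The word $bw^{q+1}$ belongs to $L_F$ and has length at most $\Lambda^4$, so $\A$ accepts it. By Lemmas~\ref{l:pump} and~\ref{l:subst}, $\A$ accepts $bw^r$ for every $r=q+1+j\cdot q!$ with $j\geq0$. These accepting computations are also computations of $M$, so they make $o(r)$ reversals as $j$ grows. Thus, for large $j$, there is a copy of $w$ inside which no reversal is made.

Every visit to this copy is a crossing described by $f_w$ or $g_w$. Replace the copy by $w'$. Then $\A$, and hence $M$, accepts the new word. But the new word has a piece $b$ after its initial one, so it is not in $L_F$.
\end{proof}

An accepting computation of a deterministic machine never repeats a configuration. If the machine is sweeping and uses space $o(\log n)$, such a computation therefore has $n^{o(1)}$ reversals. The proof above uses the reversal bound only on accepting computations, which gives the following.

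\begin{corollary}\label{c:sweep}
For every $s$ with $s(n)=\Omega(\log\log n)$ and $s(n)=o(\log n)$, sweeping nondeterministic machines with space $O(s)$ are strictly more powerful than sweeping deterministic ones.
\end{corollary}

For $s(n)=\log n$ the same statement is equivalent to $\mathrm{L}\neq\mathrm{NL}$, since a sweeping machine can then keep the position of a two-way head in a counter.

\section{Concluding remarks}\label{s:concl}

We have determined exactly which fully constructible bounds satisfy the theorems of Savitch and of Immerman and Szelepcs\'enyi. For all other constructible bounds, determinism, nondeterminism, and co-nondeterminism give different classes.

The best known case, that of the strong bound $\log\log n$ with unrestricted head movement, is not settled here. Our separations come close to it in three ways:
\begin{itemize}
\item The bound can lie between $\log\log n/\omega(n)$ and $O(\log\log n)$, for any $\omega(n)\to\infty$, if it need not be monotone (Corollary~\ref{c:near}).
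\item The bound can be monotone, if space is measured in the weak sense (Theorem~\ref{t:weak}).
\item The bound can be $\log\log n$ itself, if the number of reversals is sublinear (Theorem~\ref{t:rev}). The language $L_F$ is of no use beyond this restriction: a deterministic machine accepts it in space $O(\log\log n)$ by rereading each piece.
\end{itemize}

The obstacle is the length of the witnesses. To fool $K$ worktape cells, Lemma~\ref{l:replace} may use words of length $2^{2^{O(K)}}$, and on such words a machine with space $c\log\log n$ is allowed more than $K$ cells. It would suffice to shorten these witnesses to length $2^{2^{o(K)}}$, with $h=2^{o(K)}$. We do not know whether this is possible.

\end{document}
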